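\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\inte}{\operatorname{int}}

\begin{document}
\title{The impossibility of the rank order property\\ in finite matching markets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Beyond the two-by-two market without singles, no distribution of match-specific errors that is independent of observables generates the rank order property behind \citeauthor{Fox2010}'s matching maximum score estimator. On an arbitrary finite choice set, additive errors can generate logit probabilities if and only if the set is a product of simplices.
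\end{abstract}

\section{Introduction}\label{Sec:Intro}

The matching maximum score estimator of \citet{Fox2010,Fox2018} is a standard way to recover complementarities from data on who matches with whom. Its applications include spectrum auctions, bank mergers, and lending relationships \citep{FoxBajari,Akkus,Schwert}. The researcher who uses it need not specify the distribution of unobservables or compute an equilibrium. She needs instead the \emph{rank order property}: if an exchange of partners between two couples raises observable surplus, then the matching after the exchange is more likely than the matching before it.

In single-agent choice the analogous property is a theorem. It follows from i.i.d.\ errors \citep{Manski}, and more generally from exchangeable errors \citep{GHP,Fox2007}. In finite matching markets it has remained an assumption. \citet{Fox2010} points out that it holds if exchangeable errors are attached to entire matchings, as though a planner made mistakes, and that it need not hold exactly if i.i.d.\ errors are attached to individual matches. \citet{Graham} and \citet{Fox2018} derive versions of it for a continuum of agents with separable errors.\footnote{See \citet{CS2016} and \citet{CNS2026} for surveys, and \citet{Otani} for a recent study of the estimator that takes the property as given.}

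This leaves a basic question open. Errors that belong to the agents' payoffs are attached to matches, as in \citet{FYH}. Independent errors of this kind fail because two matchings that share a match also share its error. But the estimator is semiparametric, and one may hope that a suitable shape or pattern of correlation offsets these overlaps. Is there \emph{any} joint distribution of match-specific errors that generates the rank order property in a finite market? To our knowledge, neither an example nor a proof of impossibility has been given.

We approach the question with an idea that \citet{VB} developed for quantal response equilibrium. They observed that monotonicity has its greatest force at ties. Two actions with equal payoffs must be equally likely, whatever the payoffs of the remaining actions. By varying those payoffs one obtains identities that the distribution of errors must satisfy, even though no symmetry of that distribution was assumed. They use these identities to bound a choice probability. In a matching market the errors of different matchings are linearly dependent, and we show that the identities then contradict one another.

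The answer is therefore negative. In each market with at least two agents on each side, except the two-by-two market without singles, and for each continuous joint distribution of errors that is independent of observables, \emph{every} exchange of partners is ranked in the wrong order on an open set of observable surpluses (Theorem~\ref{Thm:Main}). No condition on moments or on dependence across matches is needed. For each such distribution there is also a distribution of regressors, with full support, under which the estimator eventually has the wrong sign (Theorem~\ref{Thm:Est}). Two observed characteristics per agent suffice for the property to fail (Proposition~\ref{Pro:Two}). On the other hand, it can be restored on any bounded set of surpluses by specially constructed errors (Proposition~\ref{Pro:Bounded}).

Logit probabilities are the leading example of rank-ordered behavior, and a limiting form of the argument tells us exactly when additive errors can produce them. For an arbitrary finite set of outcomes, this is possible if and only if the problem splits into unrelated multinomial choices (Theorem~\ref{Thm:Logit}). This determines how far the Gumbel-max construction extends, a question that also underlies the perturb-and-MAP methods of machine learning \citep{PY,Hazan,Berthet}.

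Sec.~\ref{Sec:Def} sets up the model. Sec.~\ref{Sec:Res} states the results and explains the arguments. Sec.~\ref{Sec:Disc} discusses their scope and their relation to earlier work. The Appendix contains all proofs.

\section{Definitions}\label{Sec:Def}

\subsection{Additive errors in a combinatorial problem}

A \emph{choice problem} is a finite set $X\subseteq\R^d$ with at least two elements. The researcher observes a vector $v\in\R^d$. She does not observe a random vector $\eps\in\R^d$, whose distribution $\mu$ does not depend on $v$. The outcome is the maximizer of $(v+\eps)\cdot x$ over $x\in X$.

Let $\B$ be the set of Borel probability measures $\mu$ on $\R^d$ under which $\eps\cdot(x-y)$ has no atoms for all distinct $x,y\in X$. It contains every distribution with a density. For $\mu\in\B$, $F\subseteq X$, and $x\in F$, let
\[p^F_x(v)\equiv\Pr\big((v+\eps)\cdot x>(v+\eps)\cdot y\text{ for each }y\in F\setminus\{x\}\big),\]
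and let $p_x\equiv p^X_x$. Ties have probability zero. Thus these probabilities add up to one over $F$ and, by bounded convergence, are continuous in $v$.

A set $F\subseteq X$ is a \emph{face} if it is the set of maximizers of $w\cdot x$ over $X$ for some $w\in\R^d$. We then say that $w$ \emph{exposes} $F$.

\subsection{Matching markets}

There are $m$ agents on one side, the rows, and $n$ on the other, the columns, with $2\leq m\leq n$. A \emph{matching} is a set of cells $ij$, no two in the same row or column. We identify it with its zero-one matrix, and write $e_{ij}$ for the matrix of the single cell $ij$. The joint surplus of $i$ and $j$, net of what they obtain when single, is $v_{ij}+\eps_{ij}$. Errors attached to being single are thus absorbed in $\eps$. With transferable utility, the equilibrium matching maximizes total surplus \citep{SS}. A market is then a choice problem in $\R^{m\times n}$.

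We consider the two usual specifications. In a \emph{voluntary} market, $X$ is the set of all matchings. In a \emph{complete} market, $X$ is the set of matchings in which every row is matched. The complete market with $m=n=2$ is \emph{trivial}. All the others are \emph{nontrivial}.

Two matchings $x,y\in X$ form a \emph{swap} if $x-y=e_{ij}+e_{kl}-e_{il}-e_{kj}$ for some $i\neq k$ and $j\neq l$. The difference in their observable surplus is then
\[\Delta_{ij,kl}(v)\equiv v_{ij}+v_{kl}-v_{il}-v_{kj}.\]
Let $q_{ij,kl}(v)$ be the probability that the equilibrium matching contains both $ij$ and $kl$.

\subsection{The matching maximum score estimator}

It will be enough to consider one unknown parameter. The researcher observes $T$ independent markets of the same size. In market $t$ she sees the equilibrium matching $x^t$ and two matrices of regressors $(a^t,b^t)$, which are i.i.d.\ and independent of the errors. Observable surplus is $a^t+\beta_0b^t$, where $\beta_0$ belongs to a known interval $\Theta\equiv[\underline\beta,\overline\beta]$. The estimator is any maximizer on $\Theta$ of
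\[S_T(\beta)\equiv\frac1T\sum_{t=1}^T\ \sum_{\{ij,kl\}\subseteq x^t}\one\{\Delta_{ij,kl}(a^t+\beta b^t)\geq0\},\]
where the inner sum runs over unordered pairs of distinct matches.

\section{Results}\label{Sec:Res}

The property that makes the true parameter maximize the expected score can be stated for whole matchings or for pairs of matches. We treat both forms.

\begin{definition}
Let $V\subseteq\R^{m\times n}$. A distribution $\mu\in\B$ has the \emph{rank order property} on $V$ if for each $v\in V$ and each swap $x,y$,
\[v\cdot x>v\cdot y\iff p_x(v)>p_y(v).\]
It has the \emph{pairwise rank order property} on $V$ if for each $v\in V$, $i\neq k$, and $j\neq l$,
\[\Delta_{ij,kl}(v)>0\iff q_{ij,kl}(v)>q_{il,kj}(v).\]
When $V$ is not mentioned, $V=\R^{m\times n}$.
\end{definition}

Only swaps are compared. A requirement that also compares more distant matchings is stronger, so our negative results apply to it as well.

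\begin{example}\label{Ex:Normal}
Consider the complete $3\times3$ market with i.i.d.\ standard normal errors. Let $v_{13}=v_{32}=-R$, and let the other entries of $v$ be zero. As $R$ grows, only three matchings remain relevant:
\[x=\{11,22,33\},\qquad y=\{12,21,33\},\qquad z=\{12,23,31\}.\]
All three have observable surplus zero. However, $y$ shares a cell with each of its rivals, while $x$ and $z$ share none. The correlation between $\eps\cdot(y-x)$ and $\eps\cdot(y-z)$ is $1/4$. Thus $p_y$ converges to $\frac14+\frac1{2\pi}\arcsin\frac14\approx0.290$, and $p_x$ and $p_z$ each converge to about $0.355$. If $R$ is large and we raise $v_{21}$ slightly, $y$ has higher observable surplus than its swap partner $x$ and is less likely by about six percentage points.\qed
\end{example}

The example is easy to repair in isolation, by correlating the errors so that these three matchings become symmetric. Our main result is that no distribution repairs all such cases at once.

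\begin{theorem}[Impossibility of the rank order property]\label{Thm:Main}
Suppose that the market is nontrivial, and let $\mu\in\B$.
\begin{enumerate}
\item For each swap $x,y$ there is a nonempty open set of $v$ on which
\[(v\cdot x-v\cdot y)\big(p_x(v)-p_y(v)\big)<0.\]
\item For each $i\neq k$ and $j\neq l$ there is a nonempty open set of $v$ on which
\[\Delta_{ij,kl}(v)\big(q_{ij,kl}(v)-q_{il,kj}(v)\big)<0.\]
\end{enumerate}
Consequently, a market admits a distribution with the rank order property, in either form, if and only if it is trivial.
\end{theorem}

The rank order property is a sufficient condition for consistency, so its failure might conceivably be harmless. It is not. Whatever the errors are, the estimator is inconsistent for some regressors that satisfy the usual support condition.

\begin{theorem}\label{Thm:Est}
Suppose that the market is nontrivial, and let $\mu\in\B$. Let $\beta_0\in\Theta$ and $\underline\beta<\tau<\beta_0$. There is a distribution of $(a,b)$ with an everywhere positive density such that, with probability one, for all large $T$ every maximizer of $S_T$ is smaller than $\tau$.
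\end{theorem}

If $\underline\beta<0<\beta_0$ we may take $\tau=0$. The estimator then has the wrong sign.

We now explain the proof of Theorem~\ref{Thm:Main}. The first step is to note that the researcher can see any face in isolation. The three lemmas below and Proposition~\ref{Pro:Obs} carry the whole argument, and only the last lemma is specific to matching.

\begin{lemma}\label{Lem:Face}
Let $\mu\in\B$ and let $w$ expose $F$. For each $v$, as $R\to\infty$, $p_x(v+Rw)$ converges to $p^F_x(v)$ if $x\in F$, and to zero otherwise.
\end{lemma}

For normal errors this lemma already leads to a contradiction.

\medskip
\noindent\textbf{Example~\ref{Ex:Normal} (continued).} Suppose that $\mu\in\B$ is normal, with any mean and covariance, and has the rank order property. The six matchings are three even and three odd permutations. Two of them form a swap exactly when their parities differ, and then they share one cell, which no other matching uses. By penalizing cells, we see that each set of two or three matchings that contains both parities is a face.

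Tied swap partners must be equally likely. By Lemma~\ref{Lem:Face}, the members of each of these faces are equally likely within the face when $v=0$. The two-point faces show that $\eps\cdot x$ has the same mean for all $x$. Now measure the distance between $x$ and $y$ by the standard deviation of $\eps\cdot(x-y)$. In a triangle, a vertex with angle $\varphi$ is chosen with probability $\frac12-\frac{\varphi}{2\pi}$. Hence all our triangles are equilateral, and the six matchings are at the same positive distance from one another. But they span an affine space of dimension four, which has room for only five such points.\qed

\medskip
A general distribution has no such geometry, and may have no moments. What replaces the geometry is the following consequence of ties. It adapts the device in the proof of Proposition~1 of \citet{VB}, who hold some payoffs equal and move another.

\begin{lemma}\label{Lem:Tie}
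Let $\mu\in\B$, let $F=\{x,y,z,z'\}\subseteq X$ consist of four affinely independent points, and let $\delta\equiv\eps\cdot(x-y)$. Suppose that $p^F_x(v)=p^F_y(v)$ whenever $v\cdot x=v\cdot y$. Then $\Pr(\delta>0)=\Pr(\delta<0)=1/2$, and $\eps\cdot(z-z')$ has the same distribution conditional on $\delta>0$ as conditional on $\delta<0$.
\end{lemma}

In words, learning which of $x$ and $y$ has the larger error reveals nothing about the difference between the errors of $z$ and $z'$. This cannot be true of two differences that add up to $\delta$ itself.

\begin{proposition}\label{Pro:Obs}
For $k=1,2$, let $F_k=\{x,y,z_k,z_k'\}\subseteq X$ consist of four affinely independent points. Suppose that
\begin{equation}\label{Eq:Sum}
(z_1-z_1')+(z_2-z_2')=x-y.
\end{equation}
Then for each $\mu\in\B$ there are $k$ and $v$ such that $v\cdot x=v\cdot y$ and $p^{F_k}_x(v)\neq p^{F_k}_y(v)$.
\end{proposition}

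It remains to find this configuration in a matching market. Given a swap, label the agents so that $x$ contains $11$ and $22$, and $y$ contains $12$ and $21$. In a complete market with $m\geq3$, label them so that both also contain $33$. Let $C$ be the set of the remaining matches of $x$, which are also those of $y$. Table~\ref{Tab:Faces} lists four more matchings. In $z_1$ and $z_1'$, row~1 keeps the partner that it has in $x$ and in $y$, respectively. In $z_2$ and $z_2'$, row~2 does.

\begin{table}[t]
\centering
\begin{tabular}{lcccc}
\toprule
Market & $z_1$ & $z_1'$ & $z_2$ & $z_2'$\\
\midrule
Voluntary & $11$ & $12$ & $22$ & $21$\\
Complete, $m=2$, $n\geq3$ & $11,\,23$ & $12,\,23$ & $22,\,13$ & $21,\,13$\\
Complete, $m\geq3$ & $11,\,23,\,32$ & $12,\,23,\,31$ & $22,\,13,\,31$ & $21,\,13,\,32$\\
\bottomrule
\end{tabular}
\caption{Each matching consists of $C$ and the cells shown.}\label{Tab:Faces}
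\end{table}

\begin{lemma}\label{Lem:Config}
In a nontrivial market, the matchings in Table~\ref{Tab:Faces} satisfy \eqref{Eq:Sum}. Each $F_k=\{x,y,z_k,z_k'\}$ is an affinely independent face. Its only member that contains $\{11,22\}$ is $x$, and its only member that contains $\{12,21\}$ is $y$.
\end{lemma}

Together these results give a point at which $x$ and $y$ tie and have different probabilities. Moving slightly off the tie, in favor of the less likely matching, proves Theorem~\ref{Thm:Main}.

One may object that in applications $v$ is neither an arbitrary matrix nor unbounded. Surplus is often bilinear in a few characteristics of the agents. This restriction does not help.

\begin{proposition}\label{Pro:Two}
Consider a complete market with $m=n\geq3$. Let $V$ be the set of matrices of the form $v_{ij}=\xi_i\cdot\zeta_j$ with $\xi_i,\zeta_j\in\R^2$. No $\mu\in\B$ has the rank order property, in either form, on $V$.
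\end{proposition}

Boundedness does help, so some condition of large support is indispensable in Theorem~\ref{Thm:Main}.

\begin{proposition}\label{Pro:Bounded}
For each market and each bounded $V\subseteq\R^{m\times n}$, there is a distribution with a density that has both forms of the rank order property on $V$.
\end{proposition}

The errors that we construct are highly dependent, and the familiar ones cannot take their place. If errors are nondegenerate normal or i.i.d.\ type~I extreme value, each $p_x$ is real analytic.\footnote{We have $p_x(v)=\int_{N_x}f(u-v)\,du$, where $N_x$ is the set of $u$ for which $x$ is optimal. These densities $f$ extend holomorphically to a strip around the real space, with a locally uniform integrable bound.} By Theorem~\ref{Thm:Main} and its proof, $p_x-p_y$ is not identically zero on the hyperplane $v\cdot x=v\cdot y$. An analytic function with this feature cannot vanish on a nonempty open subset of the hyperplane. For these distributions, then, reversals occur in every open set that meets it.

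Our last result concerns arbitrary choice problems, and the most common parametric way of obtaining rank order. We say that $\mu\in\B$ \emph{generates logit} on $X$ if
\begin{equation}\label{Eq:Logit}
p_x(v)=\frac{e^{v\cdot x}}{\sum_{y\in X}e^{v\cdot y}}\qquad\text{for each }v\in\R^d\text{ and each }x\in X.
\end{equation}
We call $X$ a \emph{product of simplices} if it is affinely isomorphic to $Y_1\times\dots\times Y_r$, where each $Y_h$ is the standard basis of some $\R^{k_h}$. Such a problem consists of $r$ multinomial choices that neither constrain nor interact with one another.

\begin{theorem}\label{Thm:Logit}
Some $\mu\in\B$ generates logit on $X$ if and only if $X$ is a product of simplices.
\end{theorem}

Sufficiency is the classical construction with extreme value errors \citep{McFadden}. For necessity we again compare events whose probabilities are forced to agree, now only asymptotically. Let $x$ and $y$ be adjacent vertices of the convex hull of $X$, and let $y$ be better than every other outcome by a wide margin. Under \eqref{Eq:Logit}, the event that $x$ beats all its rivals is asymptotically as likely as the larger event that it beats $y$. So the rare errors that lift $x$ above $y$ must lift it above everything, however the other rivals are ranked. This turns out to determine the shape of $X$.

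The criterion is easy to check. In a product of simplices of dimension $D$, each vertex has exactly $D$ neighbors. This rules out choosing $k$ of $n$ items when $2\leq k\leq n-2$, since a vertex has $k(n-k)>n-1$ neighbors. It rules out spanning trees of the complete graph on $n\geq4$ nodes, since a star has $(n-1)(n-2)>\binom n2-1$ neighbors. A chain of three binary variables with all unary and neighboring pairwise terms also fails. It has eight outcomes and dimension five, while a product of simplices with eight vertices has dimension three, four, or seven.

\section{Discussion}\label{Sec:Disc}

In a nontrivial finite market, the rank order property cannot be read as a mild restriction on match-specific errors that are independent of observables. No such errors satisfy it. For independent normal errors its failure is not surprising. What Theorem~\ref{Thm:Main} adds is that neither the shape nor the dependence structure of the errors can restore it. Our results are about exact validity, and they do not say that the bias is large in any given application. They also leave intact the justifications of \citet{Graham} and \citet{Fox2018}, which concern a continuum of agents.

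\citet{VB} show that additive errors disciplined by monotonicity miss some monotone behavior in games. In their setting every action has its own error, and monotone models exist in abundance. Here outcomes outnumber the dimensions of the error, and the same discipline leaves no model at all. The obstruction is not special to one-to-one matching. Consider a voluntary many-to-many market with quotas and additive surplus, and a swap in which the four agents involved have no spare capacity. Giving the matches in $C$ a large weight exposes the same two faces as in the first row of Table~\ref{Tab:Faces}. Statement~1 of Theorem~\ref{Thm:Main} therefore holds for that swap.

Independence between errors and observables is essential, as one would expect from \citet{HHK}. Take the errors of Proposition~\ref{Pro:Bounded} for the unit ball, and multiply them by $1+\|v\|$. The outcome at $v$ is then the outcome of the original model at $v/(1+\|v\|)$, so the rank order property holds everywhere. A researcher who wants an exact foundation in a finite market can therefore have one, at the price of assuming heteroskedasticity of a particular kind.

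In machine learning, \eqref{Eq:Logit} is the Gibbs distribution, and maximizing $(v+\eps)\cdot x$ is known as perturb-and-MAP. It is well known that one extreme value error per outcome gives exact samples, and that the usual low-dimensional errors give only approximations \citep{PY,Berthet}. \citet{Hazan} obtain exact samples from low-dimensional errors by adding a sequential procedure with rejections. Theorem~\ref{Thm:Logit} shows that something of this sort is unavoidable. Outside products of simplices, no distribution of errors that is fixed independently of $v$ gives exact samples from a single maximization.

Two questions remain. Proposition~\ref{Pro:Two} does not cover the case of one scalar characteristic per agent. We also have no counterpart of Theorem~\ref{Thm:Logit} that lists all choice problems whose outcomes can be ranked correctly by additive errors. That class is strictly larger than the products of simplices, so Theorem~\ref{Thm:Main} is not a consequence of Theorem~\ref{Thm:Logit}.\footnote{Let $X=\{\pm e_1,\dots,\pm e_d\}$, $d\geq3$, with standard normal errors. The reflection that exchanges $x$ and $y$ preserves $X$, and so maps $N_x$ onto $N_y$. If $v\cdot x>v\cdot y$, it moves each interior point of $N_x$ farther from $v$. Hence $p_x(v)>p_y(v)$.}

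\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{Lem:Face}]
Adding $Rw$ does not affect comparisons within $F$. For each realization of $\eps$ and all large $R$, it makes every member of $F$ better than every other outcome. The claim follows by bounded convergence.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lem:Tie}]
Let $M\equiv\max\{\eps\cdot x,\eps\cdot y\}$ and $Z\equiv(\eps\cdot z-M,\ \eps\cdot z'-M)$. Let $s,s'\in\R$. By affine independence, there is $v$ with
\[v\cdot y=v\cdot x,\qquad v\cdot z=v\cdot x-s,\qquad v\cdot z'=v\cdot x-s'.\]
For this $v$,
\[p^F_x(v)=\Pr(\delta>0,\ Z_1<s,\ Z_2<s'),\qquad p^F_y(v)=\Pr(\delta<0,\ Z_1<s,\ Z_2<s').\]
By hypothesis these are equal. Thus the finite measures $\Pr(\delta>0,\,Z\in\cdot\,)$ and $\Pr(\delta<0,\,Z\in\cdot\,)$ on $\R^2$ agree on all open lower quadrants, and so coincide. Since $\Pr(\delta=0)=0$, each has mass $1/2$. The last claim follows because $\eps\cdot(z-z')=Z_1-Z_2$.
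\end{proof}

\begin{proof}[Proof of Proposition~\ref{Pro:Obs}]
Suppose otherwise. Then Lemma~\ref{Lem:Tie} applies to both $F_1$ and $F_2$. Let $U_k\equiv\eps\cdot(z_k-z_k')$ and $H\equiv\arctan U_1+\arctan U_2$. Each summand of $H$ is bounded and has the same distribution conditional on $\delta>0$ as conditional on $\delta<0$. Hence
\[E[H\mid\delta>0]=E[H\mid\delta<0].\]
By \eqref{Eq:Sum}, $U_1+U_2=\delta$. Since $\arctan$ is odd and strictly increasing, $H$ has the same sign as $\delta$. So the left side is positive and the right side is negative, a contradiction.\footnote{It matters here that there are only two summands. In the absence of moments, marginal distributions constrain a sum of two variables more tightly than a sum of three; see \citet{Simons}.}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lem:Config}]
In the first two rows of Table~\ref{Tab:Faces}, $z_1-z_1'=e_{11}-e_{12}$ and $z_2-z_2'=e_{22}-e_{21}$. In the third row these differences have the additional terms $e_{32}-e_{31}$ and $e_{31}-e_{32}$, which cancel. This gives \eqref{Eq:Sum}.

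In every case, the restrictions of the six matchings to the cells $(11,12,21,22)$ are
\[\begin{array}{lll}
x:\ (1,0,0,1),&z_1:\ (1,0,0,0),&z_2:\ (0,0,0,1),\\
y:\ (0,1,1,0),&z_1':\ (0,1,0,0),&z_2':\ (0,0,1,0).
\end{array}\]
So the four members of each $F_k$ are linearly independent, and the last sentence of the lemma holds.

It remains to expose $F_k$. In a complete market, let $w$ be $0$ on the cells used by some member of $F_k$ and $-1$ elsewhere. The maximizers of $w$ are the complete matchings that use only cells of weight zero. They contain $C$. On the remaining $2\times3$ or $3\times3$ block, they may use any cell except $13$ if $k=1$, and any cell except $23$ if $k=2$. In each case exactly four matchings do so, namely those in $F_k$.

In a voluntary market, let $w$ be $1$ on $C$ and on the cells $k1$ and $k2$. Let it be $0$ on the other two cells of $\{11,12,21,22\}$, and $-1$ elsewhere. The maximum is $|C|+1$. It is attained exactly by the matchings that contain $C$, contain one of $k1$ and $k2$, and have no cell of negative weight. These are the members of $F_k$.
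\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
Let $x,y$ be a swap, labeled as in Table~\ref{Tab:Faces}. Write $\Delta\equiv\Delta_{11,22}$ and $g\equiv q_{11,22}-q_{12,21}$. By Lemma~\ref{Lem:Config} and Proposition~\ref{Pro:Obs}, there are $F\in\{F_1,F_2\}$ and $v$ with $\Delta(v)=0$ and $c\equiv p^F_x(v)-p^F_y(v)\neq0$.

Let $w$ expose $F$. Since $w\cdot x=w\cdot y$, we have $\Delta(v+Rw)=0$ for all $R$. By Lemma~\ref{Lem:Face} and the last sentence of Lemma~\ref{Lem:Config}, both $p_x-p_y$ and $g$, evaluated at $v+Rw$, converge to $c$. Taking $R$ large, we obtain $v^*$ with
\begin{equation}\label{Eq:Star}
\Delta(v^*)=0,\qquad c\,\big(p_x(v^*)-p_y(v^*)\big)>0,\qquad c\,g(v^*)>0.
\end{equation}
By continuity, the two inequalities hold on an open ball centered at $v^*$. On the open half of this ball where $c\,\Delta<0$, the products in statements~1 and~2 are both negative. Every choice of $i\neq k$ and $j\neq l$ belongs to some swap, so both statements follow.

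In the trivial market with i.i.d.\ standard normal errors, $p_x(v)=q_{11,22}(v)=\Phi(\Delta(v)/2)$, where $\Phi$ is the standard normal distribution function. Both forms of the property hold.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Est}]
Take $v^*$ as in \eqref{Eq:Star}. Exchanging the labels of columns 1 and 2 if necessary, we may assume that $g(v^*)<0$. Consider the functionals $\Delta_{ij,kl}$ that involve a row or a column other than 1 and 2. None of them is proportional to $\Delta$. After a small move of $v^*$ within the hyperplane $\Delta=0$, we may therefore assume that none vanishes at $v^*$. Choose $\gamma>0$ and an open ball $O$ around $v^*$ on which $g<-\gamma$ and all these functionals keep their signs.

Let $\tau'\in(\underline\beta,\tau)$. For $\eta>0$, set $a^*\equiv v^*-\eta\tau'e_{11}$ and $b^*\equiv\eta e_{11}$. Then $\Delta(a^*+\beta b^*)=\eta(\beta-\tau')$. If $\eta$ is small, $a^*+\beta b^*\in O$ for each $\beta\in\Theta$. Since $\Theta$ is compact, there is an open ball $W$ around $(a^*,b^*)$ such that for each $(a,b)\in W$:
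\begin{itemize}
\item $a+\beta b\in O$ for each $\beta\in\Theta$;
\item $\Delta(a+\underline\beta b)<0$, and $\Delta(a+\beta b)>0$ for each $\beta\in[\tau,\overline\beta]$.
\end{itemize}
Draw $(a,b)$ uniformly from $W$ with probability $1-\rho$, and from a standard normal distribution with probability $\rho>0$. The density is everywhere positive. Define
\[Y_t\equiv\begin{cases}\one\{\{12,21\}\subseteq x^t\}-\one\{\{11,22\}\subseteq x^t\}&\text{if }(a^t,b^t)\in W,\\ -m^2&\text{otherwise.}\end{cases}\]
For each $\beta\in[\tau,\overline\beta]$, the score of market $t$ at $\underline\beta$ minus its score at $\beta$ is at least $Y_t$. Indeed, on $W$ only the indicators of $\{11,22\}$ and $\{12,21\}$ depend on $\beta$, and off $W$ we use that each score lies in $[0,m^2]$. Therefore
\[S_T(\underline\beta)-\sup_{\beta\in[\tau,\overline\beta]}S_T(\beta)\geq\frac1T\sum_{t=1}^TY_t.\]
On $W$, the conditional mean of $Y_t$ given the regressors is $-g(a^t+\beta_0b^t)>\gamma$. Thus $E[Y_t]\geq(1-\rho)\gamma-\rho m^2$, which is positive for small $\rho$. The strong law of large numbers completes the proof.
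\end{proof}

\begin{proof}[Proof of Proposition~\ref{Pro:Two}]
Apply Theorem~\ref{Thm:Main} to the complete market formed by the first three rows and columns, with the corresponding marginal of $\mu$. This marginal belongs to $\B$ for the smaller market. We obtain a $3\times3$ matrix $v^\circ$ at which the swap $\{11,22,33\}$, $\{12,21,33\}$ is strictly reversed. Let
\[\xi_1=(1,0),\quad\xi_2=(0,1),\quad\xi_3=(0,0),\quad\zeta_j=(v^\circ_{1j}-v^\circ_{3j},\ v^\circ_{2j}-v^\circ_{3j})\ \text{ for }j\leq3,\]
and let $\xi_k=\zeta_k=(kR,0)$ for $k\geq4$. For $i,j\leq3$ we have $\xi_i\cdot\zeta_j=v^\circ_{ij}-v^\circ_{3j}$. This differs from $v^\circ$ only by column effects, which do not affect comparisons of complete matchings.

Up to a term common to all complete matchings, the observable surplus of $z$ is $-\frac12\sum_{ij\in z}\|\xi_i-\zeta_j\|^2$. This is independent of $R$ if $z$ contains $kk$ for each $k\geq4$, and tends to $-\infty$ as $R\to\infty$ otherwise. By bounded convergence, the probabilities of matchings of the first kind converge to those of the smaller market at $v^\circ$, and all other probabilities converge to zero. Since $\Delta_{11,22}(v)=\Delta_{11,22}(v^\circ)$, for large $R$ the reversal persists in both forms.
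\end{proof}

\begin{proof}[Proof of Proposition~\ref{Pro:Bounded}]
Let $s$ be the number of unordered swaps. For a swap $x,y$, let $w^{xy}$ be $1$ on the cells of $x$ and of $y$, and $-1$ elsewhere. It exposes $\{x,y\}$. Draw a swap uniformly at random and set
\[\eps\equiv Lw^{xy}+\tfrac14KU(x-y)+\xi.\]
Here $U$ is uniform on $[-1,1]$, $\xi$ is uniform on $[-1,1]^{m\times n}$, and the three draws are independent. Because of $\xi$, this distribution has a density. Choose $K$ so that $K\geq4+|v\cdot(x-y)|$ for each $v\in V$ and each swap. Then choose $L$ so large that, for each $v\in V$, the outcome always belongs to the swap that was drawn.

Given that swap, $\eps\cdot(x-y)=KU+\xi\cdot(x-y)$, where the last term has mean zero and absolute value at most $4$. So $x$ is chosen with conditional probability $\frac12+\frac{v\cdot(x-y)}{2K}$.

Suppose that $x$ has $r$ matches, and let $\Sigma$ be the sum of the entries of $v$ over the $r\times r$ block of its matched agents. Then $x$ has $\binom r2$ swap partners $y$, and
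\[\sum_yv\cdot(x-y)=(r-1)\,v\cdot x-(\Sigma-v\cdot x)=r\,v\cdot x-\Sigma.\]
Hence, for $v\in V$,
\[p_x(v)=\frac1s\left(\frac12\binom r2+\frac{r\,v\cdot x-\Sigma}{2K}\right).\]
Swap partners have the same $r$ and $\Sigma$. Thus $p_x(v)-p_y(v)=\frac{r}{2Ks}\,v\cdot(x-y)$, which is the rank order property. The exchange of partners is a bijection between the matchings that contain $\{ij,kl\}$ and those that contain $\{il,kj\}$. Summing over it gives the pairwise form.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Logit}]
Suppose that $X=A(Y)$, where $Y=Y_1\times\dots\times Y_r$ and $A$ is affine and injective on the affine hull of $Y$. There is a linear map $M$ with $M(Ay-Ay')=y-y'$ for all $y,y'\in Y$. Let $G$ have i.i.d.\ standard type~I extreme value coordinates, and let $\eps\equiv M^{\top}G$. Then $\eps\cdot(Ay-Ay')=G\cdot(y-y')$, and $v\cdot Ay$ is additive across the $r$ factors. The problem splits into $r$ independent multinomial logit choices, and the product of their probabilities is \eqref{Eq:Logit}.

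Conversely, suppose that $\mu\in\B$ generates logit on $X$. Translating $X$ and projecting $v$ and $\eps$ on its span, we may assume that the convex hull $P$ of $X$ has dimension $d$. Each $x\in X$ is the unique maximizer with positive probability, so $X$ is the vertex set of $P$. Let
\[N_x\equiv\{u:u\cdot x\geq u\cdot z\text{ for each }z\in X\},\qquad\omega(u)\equiv\max_{z,z'\in X}u\cdot(z-z').\]
The function $\omega$ is a norm. We use the following standard facts \citep{Ziegler}. The cone $N_y$ is pointed and has dimension $d$. It is defined by the inequalities $u\cdot(y-x)\geq0$, where $x$ ranges over the neighbors of $y$, and its facets are the distinct cones $N_x\cap N_y$ for these $x$. Its extreme rays are the outer normals of the facets of $P$ that contain $y$. Finally, a vertex that does not minimize a linear function has a neighbor at which the function is smaller.

\smallskip
\emph{Step 1: if $x$ and $y$ are neighbors, then $\Pr(\eps\cdot(x-y)>R)=1/(1+e^R)$.}
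The set $F=\{x,y\}$ is a face. By Lemma~\ref{Lem:Face} and \eqref{Eq:Logit}, $p^F_x(v)=1/(1+e^{v\cdot(y-x)})$. Take $v$ with $v\cdot(y-x)=R$.

\smallskip
\emph{Step 2: for each $\eta>0$, $\Pr(\omega(\eps)\geq(1+\eta)R)=o(e^{-R})$ as $R\to\infty$.}
Fix $z\in X$, and let $\lambda(u)\equiv\max_{z'\in X}u\cdot(z-z')$. This function is continuous and equals $\omega$ on $N_z$. By \eqref{Eq:Logit}, for each $u\in\R^d$ and $R>0$,
\begin{equation}\label{Eq:Tail}
\Pr(\eps\in Ru+N_z)=p_z(-Ru)\leq e^{-R\lambda(u)}.
\end{equation}
Consider the compact set $N_z\cap\{\omega=1+\eta\}$. From each of its points $\theta$, subtract a small vector of $\inte N_z$. This gives $u$ with $\theta\in u+\inte N_z$ and $\lambda(u)>1+\eta/2$. Finitely many of these sets $u+N_z$ cover the compact set. They also cover $N_z\cap\{\omega\geq1+\eta\}$, because $\theta\in N_z\cap(u+N_z)$ implies $t\theta\in u+N_z$ for each $t\geq1$. Apply \eqref{Eq:Tail} to each of them, and add over $z\in X$. The probability in question is at most a constant times $e^{-(1+\eta/2)R}$.

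\smallskip
\emph{Step 3: if $x$ and $y$ are neighbors, there is $u_{yx}\in N_y$ with}
\begin{equation}\label{Eq:Pyramid}
u_{yx}\cdot(y-x)=\omega(u_{yx})=1,\qquad N_y=(N_x\cap N_y)+\R_+u_{yx}.
\end{equation}
Let $D\equiv\{v\in\inte N_y:v\cdot(y-x)=1\}$, and let $E_R$ be the event $\eps\cdot(x-y)>R$. For $v\in D$, the event that $x$ is the unique maximizer at $Rv$ is contained in $E_R$. Since $y$ is the unique maximizer of $v$, \eqref{Eq:Logit} gives $e^Rp_x(Rv)\to1$. By Step~1, $e^R\Pr(E_R)\to1$ as well. Hence
\[\Pr(v+\eps/R\in N_x\mid E_R)\to1\qquad\text{for each }v\in D.\]
By Step~2, $\Pr(\omega(\eps/R)\leq1+\eta\mid E_R)\to1$ for each $\eta>0$. So for each finite $D'\subseteq D$ and each $\eta>0$, the compact set
\[\{\theta:\ \theta\cdot(x-y)\geq1,\ \ \omega(\theta)\leq1+\eta,\ \ v+\theta\in N_x\text{ for each }v\in D'\}\]
contains $\eps/R$ with positive probability when $R$ is large, and is nonempty. These sets have the finite intersection property. Let $\theta$ belong to all of them, and let $u_{yx}\equiv-\theta$.

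We have $1\leq u_{yx}\cdot(y-x)\leq\omega(u_{yx})\leq1$, so all are equalities. In particular, $y$ maximizes $u_{yx}$ on $X$, that is, $u_{yx}\in N_y$. For $v\in D$, we have $v-u_{yx}\in N_x$ and $(v-u_{yx})\cdot(y-x)=0$. Hence $v-u_{yx}\in N_x\cap N_y$. Each point of $\inte N_y$ is a positive multiple of a point of $D$. Thus $\inte N_y$ is contained in $(N_x\cap N_y)+\R_+u_{yx}$. This cone is finitely generated, hence closed, and is contained in $N_y$. This proves \eqref{Eq:Pyramid}.

\smallskip
\emph{Step 4: each vertex lies on exactly $d$ facets, and the vertices outside a facet are all at the same distance from it.}
Let $x\neq x'$ be neighbors of $y$. The facet $N_{x'}\cap N_y$ of $N_y$ is not contained in $N_x\cap N_y$. By \eqref{Eq:Pyramid}, it contains a point $u+tu_{yx}$ with $u\in N_y$ and $t>0$. Then
\[0=u\cdot(y-x')+t\,u_{yx}\cdot(y-x').\]
Both terms are nonnegative, so $u_{yx}\cdot(y-x')=0$. Together with $u_{yx}\cdot(y-x)=1$, this shows that the vectors $y-x$, with $x$ a neighbor of $y$, are linearly independent. Since $N_y$ is pointed, they span $\R^d$. So they form a basis, and the $u_{yx}$ form the dual basis, which generates $N_y$. Hence $y$ lies on exactly $d$ facets of $P$, with outer normals $u_{yx}$.

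For a facet $Q$ of $P$, let $\ell_Q$ be the affine function that vanishes on $Q$ and has range $[0,1]$ on $P$. Let $y$ be a vertex of $Q$. Since $\omega(u_{yx})=1$ for each neighbor $x$, we have $\ell_Q(z)=u_{yx}\cdot(y-z)$ for one of them. So $\ell_Q$ takes only the values $0$ and $1$ on the neighbors of $y$. Now let $z$ be a vertex at which $\ell_Q$ takes its smallest positive value on $X$. It has a neighbor with a smaller value, which must lie in $Q$. Hence $\ell_Q(z)=1$, and $\ell_Q$ takes only the values $0$ and $1$ on $X$.

\smallskip
\emph{Step 5: $X$ is a product of simplices.}\footnote{After Step 4, this also follows from the theorem of \citet{KW} that simple polytopes with zero-one vertices are products of simplices. We give a direct argument for our case.}
Fix a vertex $y$. Use the functions $\ell_Q$ of the $d$ facets through $y$ as affine coordinates $c_1,\dots,c_d$. Then $y$ is the origin and its neighbors are the unit vectors $e_1,\dots,e_d$. For any other facet $Q$, we have $\ell_Q(0)=1$ and $\ell_Q(e_i)\in\{0,1\}$. Hence
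\[\ell_Q(c)=1-\sum_{i\in I_Q}c_i,\qquad\text{where }I_Q\equiv\{i:e_i\in Q\}\neq\emptyset.\]
The vertex $e_i$ lies on exactly $d$ facets, and exactly $d-1$ of them are coordinate facets. So each $i$ belongs to exactly one $I_Q$. The sets $I_Q$ thus partition $\{1,\dots,d\}$, and
\[P=\Big\{c\geq0:\ \sum_{i\in I_Q}c_i\leq1\text{ for each facet }Q\text{ not containing }y\Big\}.\]
This is a product of simplices, and $X$ is its vertex set.
\end{proof}

\end{document}
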